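\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide}

\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\F}{{\mathcal F}^2_\phi}
\newcommand{\Sp}{{\mathcal S}^p}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\inte}{int}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}

\title[The canonical solution to $\bar\partial$ for arbitrary subharmonic weights]
{Singular values of the canonical solution operator to $\bar\partial$
for arbitrary subharmonic weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to absolute constants, the singular values of the canonical
solution operator to $\bar\partial$ on $L^2(\Omega,e^{-2\phi})$, for every
planar domain $\Omega$ and every subharmonic function $\phi$. In particular, we
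describe its Schatten class membership with no doubling or regularity
assumption. The description involves logarithmic capacity and the masses of
$\Delta\phi$ modulo $2\pi$. We also prove a sharp inequality between the
singular values of this operator and those of the Hankel operator with symbol
$\bar z$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\phi\not\equiv-\infty$ be a subharmonic function on a domain
$\Omega\subseteq\C$, let $\mu=\Delta\phi$, and let $m$ be area measure. We write
$\F$ for the subspace of holomorphic functions in
$L^2(e^{-2\phi})=L^2(\Omega,e^{-2\phi}dm)$. The canonical solution operator $N$
is determined by
$$
\bar\partial Nf=f,\qquad Nf\perp\F ,
$$
and is defined for those $f\in L^2(e^{-2\phi})$ for which $\bar\partial u=f$ can
be solved in $L^2(e^{-2\phi})$. When $\Omega=\C$ we put
$\rho(z)=\sup\{r\ge0:\mu(D(z,r))\le1\}$.

Suppose that $\Omega=\C$ and that $\mu$ is a doubling measure, a setting which
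goes back to Christ \cite{christ}. Marzo and Ortega-Cerd\`a \cite{mo} proved that
compactness of $N$ is then equivalent to $\rho$ vanishing at infinity. Constantin
and Ortega-Cerd\`a \cite{co} proved that $N$ lies in the Schatten class $\Sp$
exactly when $p>2$ and
\begin{equation}\label{old}
\int_\C\rho^{p-2}\,dm<\infty ,
\end{equation}
and that the same is true of the restriction of $N$ to $\F$, which is the Hankel
operator with symbol $\bar z$. Later work treats general symbols \cite{avh} and
rates of decay of singular values \cite{bemn,fwz,lwx}, under doubling or other
regularity hypotheses on the weight. The problem can also be stated in terms of
a magnetic Schr\"odinger operator with field $\mu$ (see \cite{hh}). For such
operators, two-sided eigenvalue bounds are known under hypotheses of reverse
H\"older type on the field; see Shen \cite{shen} and, in higher dimensions, Poggi
\cite{poggi}. Without such hypotheses, Kondratiev, Maz'ya and Shubin \cite{kms}
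estimated the bottom of the spectrum and of the essential spectrum by minimizing
over all gauges outside sets of small capacity. These two quantities govern
boundedness and compactness of $N$, but not its Schatten norms. For $\phi=0$,
boundedness of $N$ was characterized in terms of capacity by Gallagher, Lebl and
Ramachandran \cite{glr}.

Here we remove all assumptions on $\phi$ and $\Omega$, and we estimate each
singular value. We describe the result for $\Omega=\C$; the small change needed
for other domains is given in Section 2. Call an open disc $D$ of radius $r$
{\it light} if it contains finitely many pairwise disjoint compact connected sets
$K_j$ (possibly none), with union $K$, such that
$$
\capa K\le \frac r4\qquad\text{and}\qquad
\mu(D\setminus K)+\sum_j\dist\bigl(\mu(K_j),2\pi\mathbb Z\bigr)\le1 .
$$
Here $\capa$ is logarithmic capacity. Let $\rho_*(z)$ be the supremum of the radii
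of the light discs containing $z$. Our main result, Theorem \ref{main}, states
that $\|N\|\sim\sup\rho_*$, that $N$ is compact if and only if $\rho_*$ vanishes
at infinity, and that its singular values then satisfy
\begin{equation}\label{introsn}
s_n(N)\sim\sup\bigl\{t>0:\ m\{\rho_*>t\}\ge nt^2\bigr\},\qquad n\ge1 .
\end{equation}
It follows that $N\notin\mathcal S^2$ and that
\begin{equation}\label{introsp}
\|N\|_{\Sp}\sim\Bigl(\frac p{p-2}\int_\Omega\rho_*^{\,p-2}\,dm\Bigr)^{1/p},
\qquad p>2 .
\end{equation}
The constants are absolute: they do not depend on $\Omega$, $\phi$, $n$ or $p$.

On the plane, (\ref{old}) turns out to be necessary for every weight. It is
sufficient for a class of measures which contains the doubling ones, so that the
main theorem of \cite{co} is recovered, and which also contains all radial ones.
In general it is not sufficient. We construct a smooth $\phi$ such that
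$N\in\Sp$ for all $p>2$, while the operator associated with $2\phi$ is unbounded.
Hence no condition which is monotone in $\Delta\phi$ can describe the general
case.

We begin with the Hankel operator $H=N|_{\F}$. The Bergman kernel estimates used
in \cite{co} are not available here, and we compare $H$ with $N$ directly. For
compact $N$ we prove
$$
\Bigl(\sum_{j=1}^n s_j(H)^2\Bigr)\Bigl(\sum_{j=1}^n s_j(N)^{-2}\Bigr)\ge\frac{n^2}2 ,
$$
where the constant is best possible. Whenever $N$ is bounded, $H$ and $N$ belong
to the same classes $\Sp$, $p>2$. The proof uses a commutator sum rule of the
kind employed by Harrell and Stubbe \cite{hs}. For $\phi=0$, related lower bounds
for $\|H\|$ were found by Bell, Ferguson and Lundberg \cite{bfl}.

We then prove (\ref{introsn}) by showing that light discs are, up to constants,
the discs which carry a function of small energy. Discarding sets of small
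capacity is Molchanov's idea, developed by Maz'ya, Otelbaev and Shubin (see
\cite{mazya,ms}); without a magnetic field, capacitary eigenvalue estimates are
classical, and bounds of the same shape as ours in terms of the landscape
function appear in \cite{bfs}. The role of fluxes modulo $2\pi$ is the
Aharonov--Bohm effect. It was used for Hardy inequalities by Laptev and Weidl
\cite{lw}, and for the $\bar\partial$-Neumann problem by Christ and Fu \cite{cf}.
Our comparison of fluxes with winding numbers is in the spirit of the vorticity
estimates of Ginzburg--Landau theory \cite{ss}.

\section{Preliminaries}

The constants implicit in $\lesssim$ and $\sim$ are always absolute. For a
compactly supported real measure $\nu$ we put
$U^\nu(z)=\frac1{2\pi}\int\log|z-\zeta|\,d\nu(\zeta)$, so that $\Delta U^\nu=\nu$.
We first recall some classical facts.

\begin{Lemma}\label{capacity}\cite[Chapters 3 and 5]{ransford}
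Capacity is monotone, and continuous along decreasing sequences of compact sets.
Let $K\subset\C$ be compact.

{\rm(a)} If $\capa K>0$, the equilibrium measure $\nu$ of $K$ is a probability
measure on $K$ with $\iint\log|x-y|\,d\nu\,d\nu=\log\capa K$. Moreover,
$2\pi U^\nu\ge\log\capa K$ on $\C$, with equality in the interior of $K$.

{\rm(b)} We have $m(K)\le\pi(\capa K)^2$, and for each $a\in\C$ the set
$\{|z-a|:z\in K\}$ has length at most $4\capa K$.

{\rm(c)} If $K$ is a finite union of compact sets $K_j$ and has diameter at most
$d$, then $1/\log(d/\capa K)\le\sum_j1/\log(d/\capa K_j)$.
\end{Lemma}

Let $B$ be a disc of radius $r$. We denote by $f_B$ the mean of $f$ over $B$, and
for a probability measure $\nu$ on $\overline B$ we put
$I_B(\nu)=\iint\log\frac{4r}{|x-y|}\,d\nu(x)\,d\nu(y)$. If $f$ is a real Lipschitz
function and $I_B(\nu)<\infty$, then
\begin{equation}\label{poincare}
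\frac1{r^2}\int_B|f-f_B|^2dm\lesssim\int_B|\nabla f|^2dm,\qquad
\Bigl|\int f\,d\nu-f_B\Bigr|^2\lesssim I_B(\nu)\int_B|\nabla f|^2dm .
\end{equation}
The first estimate is Poincar\'e's inequality. For the second, extend $f-f_B$ from
$B$ to a function supported in $2B$ with comparable Dirichlet integral, and pair
it with the Green potential of $\nu$ in $2B$, whose Dirichlet integral is at most
$I_B(\nu)/2\pi$. We also use Caccioppoli's estimate, a consequence of
$\Delta f^2\ge2|\nabla f|^2$:
\begin{equation}\label{cacc}
\int_{D(0,1)}|\nabla f|^2dm\lesssim1\quad\text{if $f$ is subharmonic and
$0\le f\le1$ in $D(0,3/2)$.}
\end{equation}

For a smooth real $1$-form $A$ on $\C$, identified with a vector field, let
$\nabla_A=\nabla-iA$, and let $L_A=\nabla_A^*\nabla_A$ be the magnetic Laplacian
on $L^2(\C)$. The diamagnetic inequality reads as follows.

\begin{Theorem}\label{dia}\cite{ahs}
For $\tau>0$, the integral kernel of $e^{-\tau L_A}$ is bounded in modulus by
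$(4\pi\tau)^{-1}e^{-|z-\zeta|^2/4\tau}$. Also, $|\nabla|u||\le|\nabla_Au|$ a.e.\
for smooth $u$.
\end{Theorem}

Next we regularize the weight near a compact set $L\subset\Omega$. Choose an open
set $W$ with $L\subset W\Subset\Omega$ and put $\sigma=\mu|_W$. Then
$\phi=U^\sigma+h$ in $W$, with $h$ harmonic. Multiplying $h$ by a cut-off
function we obtain $g\in C_c^\infty(W)$ which equals $h$ near $L$. The measure
\begin{equation}\label{ext}
\tilde\mu=\sigma+\Delta g\,dm
\end{equation}
satisfies $U^{\tilde\mu}=U^\sigma+g=\phi$ near $L$, and $\Delta g=0$ near $L$. With
standard radial mollifiers $\kappa_k$ we set
\begin{equation}\label{reg}
\phi_k=U^\sigma*\kappa_k+g,\qquad \sigma_k=\sigma*\kappa_k,\qquad
A_k=-\partial_y\phi_k\,dx+\partial_x\phi_k\,dy .
\end{equation}
The functions $\phi_k$ are smooth on $\C$ and $\Delta\phi_k=\sigma_k+\Delta g$. Near
$L$ they are subharmonic and decrease to $\phi$ at every point.

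Let $K\subset\C$ be compact with $\partial K\subset\Omega$. We define its
{\it flux} by $\Phi(K)=\tilde\mu(K)$, where $\tilde\mu$ is any compactly supported
real measure with $U^{\tilde\mu}=\phi$ near $\partial K$. Such measures exist by
(\ref{ext}). The choice does not matter: if $f$ is the difference of two such
potentials, then $(\Delta f)|_K=\Delta(f1_K)$ has total mass zero. If
$K\subset\Omega$, then $\Phi(K)=\mu(K)$, and for smooth data $\Phi(K)$ is the
integral of the outer normal derivative of $\phi$ over $\partial K$.

An open disc $D\subset\C$ of radius $r$ is called {\it light} if it contains
finitely many pairwise disjoint compact connected sets $K_j$, with union $K$,
such that $\overline D\setminus\inte K\subset\Omega$ and
\begin{equation}\label{light}
\capa K\le\frac r4,\qquad
\mu(D\setminus K)+\sum_j\dist\bigl(\Phi(K_j),2\pi\mathbb Z\bigr)\le1 .
\end{equation}
For $z\in\Omega$, we let $\rho_*(z)\in[0,\infty]$ be the supremum of the radii of
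the light discs containing $z$, with $\sup\emptyset=0$. Thus $\{\rho_*>t\}$ is
the open subset of $\Omega$ covered by the light discs of radius greater than $t$.
It is nonempty for small $t$, since small discs centered at a point of $\Omega$
which is not an atom of $\mu$ are light.

From now on we identify $L^2(e^{-2\phi})$ with $L^2(\Omega)$ through
$f\mapsto fe^{-\phi}$, and all norms and scalar products are unweighted. As
$e^\phi$ is locally bounded and positive a.e., the space
$\mathcal C=e^\phi C_c^\infty(\Omega)$ is dense in $L^2(\Omega)$. Define
$$
T(e^\phi v)=-e^\phi\,\partial v,\qquad v\in C_c^\infty(\Omega).
$$
By the definition of distributional derivatives, $T^*$ is
$e^{-\phi}\bar\partial e^\phi$ with its maximal domain. Let $P$ be the orthogonal
projection onto $\ker T^*$, which is our copy of $\F$.

Given $u=e^\phi v\in\mathcal C$, we regularize near a compact set
$L\supseteq\supp v$ and write $u_k=e^{\phi_k}v$ and $T_k=-\partial+\partial\phi_k$.
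By dominated convergence, $u_k\to u$ and $T_ku_k\to Tu$ in $L^2$. Since
$[T_k^*,T_k]=\frac12\Delta\phi_k$ and
$|\nabla_{A_k}u_k|^2=2|T_ku_k|^2+2|T_k^*u_k|^2$, we have
\begin{equation}\label{basic}
\|T_k^*u_k\|\le\|T_ku_k\|,\qquad
\int\bigl(|\nabla_{A_k}u_k|^2+|u_k|^2\sigma_k\bigr)dm=4\|T_ku_k\|^2 .
\end{equation}
For $u,u'\in\mathcal C$, the first relation gives in the limit
$|\langle u,Tu'\rangle|\le\|Tu\|\|u'\|$. Hence $\mathcal C\subset\dom T^*$, so $T$ is
closable. We denote its closure again by $T$, and obtain
\begin{equation}\label{hypo}
\dom T\subset\dom T^*,\qquad\|T^*u\|\le\|Tu\|\quad\text{for }u\in\dom T.
\end{equation}
If $\eta$ is smooth and bounded, with bounded gradient, then multiplication by
$\eta$ preserves $\dom T$, and $T(\eta u)=\eta Tu-u\,\partial\eta$.

Let $\E_k=(|\nabla_{A_k}u_k|^2+|u_k|^2\sigma_k)\,dm$. These positive measures are
supported in $L$. After passing to a subsequence, which we always do, they
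converge weakly to a measure $\E$ with
\begin{equation}\label{mass}
\E(\C)=4\|Tu\|^2 .
\end{equation}
We put $w=|v|e^\phi$, extended by zero to $\C$. This function is defined at every
point and is upper semicontinuous, being the decreasing limit of the Lipschitz
functions $w_k=|u_k|$.

\begin{Lemma}\label{energy}
We have $w^2\mu\le\E$. For every disc $B$ of radius $r$, and every probability
measure $\nu$ on $\overline B$ with $I_B(\nu)<\infty$,
$$
\frac1{r^2}\int_B|w-w_B|^2dm\lesssim\E(\overline B),\qquad
\Bigl|\int w\,d\nu-w_B\Bigr|^2\lesssim I_B(\nu)\,\E(\overline B).
$$
\end{Lemma}

\begin{proof}
For $0\le f\in C_c(\C)$ we have
$\int f\,d\E_k\ge\int fw^2\sigma_k\,dm=\int(fw^2)*\kappa_k\,d\sigma$. The function
$fw^2$ is the product of a continuous function and the locally bounded
subharmonic function $\exp(2U^\sigma)$, so its mollifications converge to it
everywhere. Fatou's lemma gives the first claim. For the others, apply
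(\ref{poincare}) to $w_k$, and use $|\nabla w_k|\le|\nabla_{A_k}u_k|$ and
$\limsup\E_k(\overline B)\le\E(\overline B)$.
\end{proof}

In particular $\||u|-|u|_B\|_{L^2(B)}\lesssim r\|Tu\|$ for all discs $B$, and this
extends to $u\in\dom T$. Hence $T$ is injective. Put $\Box=T^*T$. In the polar
decomposition $T=V\Box^{1/2}$, the operator $V$ is an isometry with $VV^*=I-P$, and
$$
N=V\Box^{-1/2}.
$$
Thus $N$ is closed and densely defined. Let $n_N(t)$ be the rank of the spectral
projection of $|N|$ for $(t,\infty)$. The operator $N$ is compact exactly when
$n_N(t)<\infty$ for all $t>0$, and then $n_N(t)=\#\{j:s_j(N)>t\}$. Since $\mathcal C$
is a core for $T$, the variational principle gives
\begin{equation}\label{minmax}
n_N(t)=\sup\bigl\{\dim X:\ X\subset\mathcal C\text{ a subspace},\
t\|Tu\|<\|u\|\text{ for }0\ne u\in X\bigr\}.
\end{equation}

\section{The Hankel operator on $\F$}

In this section $N$ is assumed to be bounded, and $H$ is its restriction to the
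range of $P$. We have $Hf=(I-P)(\bar zf)$ whenever $Pf=f$ and $\bar zf\in L^2$, so
$H$ is the Hankel operator with symbol $\bar z$. Some assumption is needed to
recover $N$ from $H$, as $\F=\{0\}$ for $\phi=0$ on $\C$.

\begin{Theorem}\label{hcompact}
Suppose $N$ is bounded. If $H$ is compact, then so is $N$.
\end{Theorem}

\begin{proof}
Otherwise the essential spectrum of $\Box$ has a least element $\lambda>0$. The
spectral projections of $\Box$ for $[0,\lambda-\varepsilon]$ have finite rank, so
every weakly null sequence $x_k\in\dom T$ satisfies
\begin{equation}\label{ess}
\liminf_{k\to\infty}\bigl(\|(T-\xi)x_k\|^2-\lambda\|x_k\|^2\bigr)\ge0
\end{equation}
for $\xi=0$. The same then holds for every $\xi\in\C$, because the unimodular
function $e_\xi=\exp(\xi z-\bar\xi\bar z)$ satisfies $T(e_\xi x)=e_\xi(T-\xi)x$.

Choose an orthonormal sequence $f_k\in\dom\Box$ with $(\Box-\lambda)f_k\to0$. Then
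$\|Tf_k\|^2\to\lambda$. Also $Pf_k\to0$, since $P\Box^{-1}=(NP)^*N$ is compact and
$\Box^{-1}f_k-\lambda^{-1}f_k\to0$. The sequence $a_k=N^*f_k$ is weakly null and
satisfies $Ta_k=(I-P)f_k$. By (\ref{hypo}),
$$
\|(I-P)f_k\|^2=\langle T^*f_k,a_k\rangle\le\|Tf_k\|\,\|a_k\|,
$$
so $\liminf\|a_k\|^2\ge1/\lambda$. For $x_k=f_k+\xi a_k$ we have
$$
(T-\xi)x_k=Tf_k-\xi Pf_k-\xi^2a_k .
$$
Fix $0<\tau<\sqrt\lambda$. The mean over $\xi\in\{\pm\tau,\pm i\tau\}$ of the
expression in (\ref{ess}) equals
$$
\|Tf_k\|^2+\tau^2\|Pf_k\|^2+\tau^4\|a_k\|^2-\lambda(1+\tau^2\|a_k\|^2)
=-\tau^2(\lambda-\tau^2)\|a_k\|^2+o(1).
$$
This contradicts (\ref{ess}).
\end{proof}

\begin{Theorem}\label{hankel}
If $N$ is compact, then for every $n\ge1$
\begin{equation}\label{sharp}
\Bigl(\sum_{j=1}^n s_j(H)^2\Bigr)\Bigl(\sum_{j=1}^n s_j(N)^{-2}\Bigr)\ge\frac{n^2}2 .
\end{equation}
If $N$ is bounded and $p>2$, then $H\in\Sp$ if and only if $N\in\Sp$, and
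$$
\|H\|_{\Sp}\le\|N\|_{\Sp}\le\Bigl(\frac{2p}{p-2}\Bigr)^{1/2}\|H\|_{\Sp}.
$$
\end{Theorem}

\begin{proof}
Let $N$ be compact, and let $(f_j)$ be an orthonormal basis with
$\Box f_j=\lambda_jf_j$, where $\lambda_j=s_j(N)^{-2}$. The vectors
$h_j=\lambda_j^{-1/2}Tf_j$ form an orthonormal basis of the range of $I-P$, and
$H^*h_j=\lambda_j^{-1/2}Pf_j$.

We first check that $f_j$ may be multiplied by $z$ and $\bar z$. Write $z=x+iy$ and
$\eta_k=k\tanh(x/k)$. The product rule gives
$$
\|T(\eta_kf_j)\|^2=\operatorname{Re}\langle Tf_j,T(\eta_k^2f_j)\rangle
+\|f_j\,\partial\eta_k\|^2\le\lambda_j\|\eta_kf_j\|^2+1 .
$$
Suppose the increasing sequence $\|\eta_kf_j\|$ were unbounded. Then the unit
vectors $\eta_kf_j/\|\eta_kf_j\|$ would be bounded in the graph norm of $T$ and
would tend to zero a.e. This is impossible, since $\dom T$ embeds compactly in
$L^2$. Thus $xf_j\in L^2$, and the displayed estimate then gives $xTf_j\in L^2$. The
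same applies to $y$. As $T$ is closed, $zf_j$ and $\bar zf_j$ lie in $\dom T$, and
$$
T(\bar zf_j)=\bar zTf_j,\qquad T(zf_j)=zTf_j-f_j .
$$

Put $X_{jk}=\langle\bar zf_j,f_k\rangle$ and $b_{jk}=|X_{jk}|^2$. We have
$\lambda_kX_{jk}=\langle\bar zTf_j,Tf_k\rangle$ and
$\lambda_jX_{jk}=\langle Tf_j,zTf_k-f_k\rangle$, whence
$$
(\lambda_k-\lambda_j)X_{jk}=\langle Tf_j,f_k\rangle .
$$
Parseval's formula now yields three identities, with absolutely convergent
series:
\begin{align}
\sum_k(\lambda_k-\lambda_j)(b_{jk}+b_{kj})
&=\langle Tf_j,\bar zf_j\rangle-\langle zf_j,T^*f_j\rangle=1,\label{s1}\\
\sum_k(\lambda_k-\lambda_j)^2b_{kj}&=\|T^*f_j\|^2,\label{s2}\\
\sum_k\lambda_k^{-1}(\lambda_k-\lambda_j)^2b_{kj}
&=\sum_k|\langle h_k,f_j\rangle|^2=1-\|Pf_j\|^2.\label{s3}
\end{align}
For $q\in\{-1,0,1\}$ let
$$
S_q=\sum_{j\le n}\sum_k(\lambda_k-\lambda_j)
\bigl(\lambda_j^qb_{jk}+\lambda_k^qb_{kj}\bigr).
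$$
The summand is antisymmetric in $(j,k)$, so only the terms with $k>n$ contribute,
and these are nonnegative. By the Cauchy--Schwarz inequality,
$S_0^2\le S_{-1}S_1$.

By (\ref{s1}), $S_0=n$. Writing $\lambda_k=\lambda_j+(\lambda_k-\lambda_j)$ and using
(\ref{s1}), (\ref{s2}) and (\ref{hypo}), we get
$$
S_1=\sum_{j\le n}\bigl(\lambda_j+\|T^*f_j\|^2\bigr)\le2\sum_{j\le n}\lambda_j .
$$
Writing $\lambda_k^{-1}=\lambda_j^{-1}-(\lambda_k-\lambda_j)/(\lambda_j\lambda_k)$ and
using (\ref{s1}), (\ref{s3}) and Ky Fan's maximum principle, we get
$$
S_{-1}=\sum_{j\le n}\lambda_j^{-1}\|Pf_j\|^2=\sum_{j\le n}\|H^*h_j\|^2
\le\sum_{j\le n}s_j(H)^2 .
$$
This proves (\ref{sharp}).

It follows that $s_n(N)^2\le\frac2n\sum_{j\le n}s_j(H)^2$. The last assertion is a
consequence of this, Theorem \ref{hcompact} and Hardy's inequality in
$\ell^{p/2}$.
\end{proof}

\noindent{\bf Remark.} The constant $1/2$ in (\ref{sharp}) cannot be increased. For
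$\phi=0$ on the unit disc, $s_j(H)^2=1/(j(j+1))$, while $4\Box$ is the Dirichlet
Laplacian, so that $\lambda_j/j\to1$ by Weyl's law.

\section{The canonical solution operator on $L^2(e^{-2\phi})$}

We now drop the assumption that $N$ is bounded. The main theorem rests on two
local results. The first produces a function of bounded energy in each light
disc.

\begin{Proposition}\label{test}
Let $D$ be a light disc of radius $r$, with $K$ as in (\ref{light}). There is
$u\in\mathcal C$, supported in $D\setminus K$, such that
$$
|u|\le1,\qquad\|u\|\gtrsim r,\qquad\|Tu\|\lesssim1 .
$$
\end{Proposition}

\begin{proof}
By translation and scaling we may take $D=D(0,1)$. We first construct a cut-off
function. By Lemma \ref{capacity} there is a compact set $K'\subset D$ with
$K\subset\inte K'$ and $0<\capa K'\le1/e$. Let $\nu$ be its equilibrium measure,
let $\ell=-\log\capa K'\ge1$, and put
$$
q=\frac{\ell+2\pi U^\nu}{3\ell}.
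$$
This function is subharmonic, vanishes near $K$, and satisfies $0\le q\le1$ in
$D(0,2)$. For $\zeta\in D$, the mean of $\log|z-\zeta|$ over $z\in D$ is
$(|\zeta|^2-1)/2\ge-1/2$, so $q_D\ge1/6$. Mollify $q$ slightly, which increases it,
and multiply the result by a fixed function in $C_c^\infty(D)$ which takes values
in $[0,1]$ and equals $1$ on $D$ outside a set of area $\pi/12$. In view of
(\ref{cacc}) we obtain $\chi\in C_c^\infty(D\setminus K)$ with
$$
0\le\chi\le1,\qquad\int\chi\,dm\ge\frac\pi{12},\qquad\int|\nabla\chi|^2dm\lesssim1 .
$$

Next we remove the integer parts of the fluxes. Take $\tilde\mu$ as in (\ref{ext})
for $L=\overline D\setminus\inte K$. Since $\partial K_j\subset L$, we have
$\tilde\mu(K_j)=\Phi(K_j)=2\pi d_j+\varepsilon_j$, where $d_j\in\mathbb Z$ and
$\mu(D\setminus K)+\sum|\varepsilon_j|\le1$. Pick $a_j\in K_j$. The function
$$
U^{\tilde\mu|_{K_j}}(z)-\frac{\Phi(K_j)}{2\pi}\log|z-a_j|
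$$
is harmonic on the complement of $K_j$ in the Riemann sphere. As $K_j$ is
connected, all components of this complement are simply connected, so the
function is the real part of a holomorphic function there. The potential of
$\tilde\mu|_{\C\setminus D}$ is the real part of a holomorphic function in $D$.
Consequently
$$
\phi=\log|f|+\psi_+-\psi_-\qquad\text{on }D\setminus K,
$$
where $f=e^h\prod_j(z-a_j)^{d_j}$ with $h$ holomorphic on $D\setminus K$, and
$$
\psi_\pm(z)=\frac1{2\pi}\int\log\frac{|z-\zeta|}3\,d\nu_\pm(\zeta),\qquad
\nu_+=\mu|_{D\setminus K}+\sum_j\varepsilon_j^+\delta_{a_j},\quad
\nu_-=\sum_j\varepsilon_j^-\delta_{a_j}.
$$
The positive measure $\nu_++\nu_-$ has mass at most $1$. Hence $\psi_\pm\le0$ in
$D(0,2)$ and $\int_D|\psi_++\psi_-|\,dm\lesssim1$.

Since $\psi_-$ is smooth off $K$, the function $v=\chi e^{2\psi_-}/\bar f$ belongs to
$C_c^\infty(D\setminus K)$. For $u=e^\phi v$ we have
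$$
|u|=\chi e^{\psi_++\psi_-}\le1,\qquad
|Tu|=e^{\psi_+-\psi_-}\bigl|\partial(\chi e^{2\psi_-})\bigr|
\le|\partial\chi|+2|\partial e^{\psi_-}| .
$$
Applying (\ref{cacc}) to $e^{\psi_-}$ gives $\|Tu\|\lesssim1$. By Chebyshev's
inequality, $\psi_++\psi_-$ is bounded below by an absolute constant on $D$ outside
a set of area $\pi/24$. Therefore $\int_D|u|\,dm\gtrsim1$, and so $\|u\|\gtrsim1$.
\end{proof}

The second result goes in the opposite direction.

\begin{Proposition}\label{converse}
There is an absolute constant $\varepsilon>0$ with the following property. Let
$u\in\mathcal C$, and let $w$ and $\E$ be as in Lemma \ref{energy}. If $B=D(a,2s)$
and
$$
\E(\overline B)<\frac\varepsilon{m(B)}\int_Bw^2\,dm,
$$
then $D(a,r)$ is light for some $r\in(s,2s)$.
\end{Proposition}

\begin{proof}
We write $u=e^\phi v$ and use the notation of (\ref{ext}) and (\ref{reg}). By Lemma
\ref{energy}, for small $\varepsilon$ the mean of $w^2$ over $B$ is at most $2w_B^2$.
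After multiplying $u$ by a constant we may thus assume that $w_B=1$ and
$\E(\overline B)\le2\varepsilon$.

Let $F$ be a compact subset, of positive capacity, of the open set
$O=B\cap\{w<3/4\}$. Lemma \ref{energy}, applied to the equilibrium measure of $F$,
gives $1\lesssim\varepsilon\log(8s/\capa F)$. For small $\varepsilon$ we conclude
that
\begin{equation}\label{smallcap}
\capa F\le s/8\qquad\text{for every compact }F\subset O .
\end{equation}
By Lemma \ref{capacity}(b) and an exhaustion of $O$, the set $\{|z-a|:z\in O\}$ has
length at most $s/2$. So there is $r\in(s,2s)$ such that $w\ge3/4$ at every point
of the boundary of $D=D(a,r)$. Put $G=D\cap O$ and let $G_j$ be its components. The
compact set $Z=\overline D\cap\{v=0\}$ lies in $G$. We claim that there are integers
$d_j$ such that
\begin{equation}\label{claim}
\sigma(D\setminus G)+\sum_j|\tilde\mu(G_j)-2\pi d_j|\lesssim\varepsilon .
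\end{equation}

Fix a smooth nonincreasing function $\beta$ with $\beta=1$ on $[0,1/4]$ and $\beta=0$
on $[1/2,\infty)$, and put $\eta_k=\beta(w_k)1_D$. Since $w_k\ge w$, the compact set
$\overline D\cap\{w_k\le1/2\}$ lies in $G$. Hence $\eta_k1_{G_j}\in C_c^\infty(G_j)$,
and $\eta_k=1$ near $Z$. The form $\alpha=\operatorname{Im}(dv/v)$ is closed on
$D\setminus Z$. By Stokes' theorem,
$$
\int_{G_j}d\eta_k\wedge\alpha=-2\pi d_j,\qquad
\int_{G_j}d\eta_k\wedge A_k=-\int_{G_j}\eta_k\Delta\phi_k\,dm .
$$
Here $d_j\in\mathbb Z$ is the winding number of $v$ along the boundary of any
smoothly bounded, relatively compact open subset of $G_j$ containing $Z\cap G_j$.
In particular, $d_j$ does not depend on $k$. Put
$$
x_{jk}=\int_{G_j}\eta_k\sigma_k\,dm,\qquad\gamma_j=\int_{G_j}\Delta g\,dm .
$$
At the points of $D$ where $\Delta g\ne0$ we have $v=0$, and so $\eta_k=1$. Therefore
$$
x_{jk}+\gamma_j-2\pi d_j=\int_{G_j}d\eta_k\wedge(\alpha-A_k).
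$$
Where $d\eta_k\ne0$ we have $w_k\ge1/4$ and
$|\nabla_{A_k}u_k|^2=|\nabla w_k|^2+w_k^2|\alpha-A_k|^2$. It follows that
$|d\eta_k|\,|\alpha-A_k|\lesssim|\nabla_{A_k}u_k|^2$, whence
$$
\sum_j|x_{jk}+\gamma_j-2\pi d_j|\lesssim\E_k(\overline B).
$$
Passing to a diagonal subsequence, we may assume that $x_{jk}\to y_j$ for each $j$.
By Fatou's lemma,
\begin{equation}\label{limit}
\sum_j|y_j+\gamma_j-2\pi d_j|\lesssim\varepsilon,\qquad
\sum_jy_j\le\sigma(\overline D).
\end{equation}

It remains to compare $y_j$ with $\sigma(G_j)$. The functions $\eta_k$ increase to
$\beta(w)1_D$, and $\sigma_k\,dm\to\sigma$ weakly. Thus
$y_j\ge\int_{G_j}\eta_l\,d\sigma$ for every $l$, and so
$$
y_j\ge x_j:=\int_{G_j}\beta(w)\,d\sigma .
$$
Clearly $\sigma(G_j)\ge x_j$ as well. Since $1-\beta(w)\le16w^2$, and $\sigma=\mu$
near $\supp v$, Lemma \ref{energy} gives
$$
\delta:=\sigma(\overline D)-\sum_jx_j=\int_{\overline D}(1-\beta(w))\,d\sigma
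\le16\,\E(\overline B)\le32\varepsilon .
$$
Both $\sum_j(y_j-x_j)$ and $\sigma(D\setminus G)+\sum_j(\sigma(G_j)-x_j)$ are sums of
nonnegative terms, and both are at most $\delta$. As
$\tilde\mu(G_j)=\sigma(G_j)+\gamma_j$, the claim (\ref{claim}) follows from
(\ref{limit}).

Each $G_j$ is exhausted by the interiors of compact connected subsets. We can
therefore choose compact connected sets $K_j\subset G_j$, for finitely many $j$,
whose union $K$ satisfies $Z\subset\inte K$ and $\sigma(G\setminus K)\le1/4$. Then
$\overline D\setminus\inte K\subset\{v\ne0\}\subset\Omega$. It follows that
$\Phi(K_j)=\tilde\mu(K_j)$ and that $\tilde\mu=\sigma=\mu$ on $D\setminus K$. By
(\ref{claim}),
$$
\mu(D\setminus K)+\sum_j|\Phi(K_j)-2\pi d_j|\le C\varepsilon+2\sigma(G\setminus K)\le1
$$
if $\varepsilon$ is small. Finally, $\capa K\le r/4$ by (\ref{smallcap}), so $D$ is
light.
\end{proof}

To pass from local estimates to singular values we use a standard consequence of
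the diamagnetic inequality. We include the proof because the weight may be
singular.

\begin{Lemma}\label{count}
Let $t>0$, and let $Y\subset\Omega$ be a measurable set such that
$$
\int_{\Omega\setminus Y}|u|^2dm\le\frac{t^2}2\|Tu\|^2\qquad\text{for all }u\in\mathcal C .
$$
Then $n_N(t)\lesssim t^{-2}m(Y)$.
\end{Lemma}

\begin{proof}
Let $X$ be a finite-dimensional subspace as in (\ref{minmax}). Its nonzero elements
satisfy $t\|Tu\|<\|u\|$ and $\|1_Yu\|^2>\frac12\|u\|^2$. Regularize $\phi$ near a
compact set containing their supports. By compactness of the unit sphere of $X$,
there is $k$ such that
$$
t\|T_ku_k\|\le\|u_k\|,\qquad\|1_Yu_k\|^2\ge\tfrac12\|u_k\|^2\qquad\text{for all }u\in X .
$$
Let $\tau=t^2/64$ and $S=\exp(-\tau L_{A_k})$. Since $(1-e^{-x})^2\le x$ for $x\ge0$,
the spectral theorem and (\ref{basic}) give
$$
\|u_k-Su_k\|^2\le\tau\|\nabla_{A_k}u_k\|^2\le4\tau\|T_ku_k\|^2\le\tfrac1{16}\|u_k\|^2 .
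$$
Hence $\|1_YSu_k\|\ge\frac25\|u_k\|$ on a space of dimension $\dim X$. By Theorem
\ref{dia},
$$
\frac4{25}\dim X\le\|1_YS\|_{\mathcal S^2}^2\le\frac{m(Y)}{8\pi\tau},
$$
and the lemma follows from (\ref{minmax}).
\end{proof}

\begin{Theorem}\label{main}
There is an absolute constant $C$ such that, for every domain $\Omega\subseteq\C$ and
every subharmonic function $\phi\not\equiv-\infty$ on $\Omega$,
\begin{equation}\label{twosided}
\Lambda(Ct)\le n_N(t)\le\Lambda(t/C)\quad\text{for all }t>0,\qquad\text{where }\
\Lambda(t)=\frac{m\{\rho_*>t\}}{t^2}.
\end{equation}
Moreover:

{\rm(i)} $N$ is bounded if and only if $\rho_*$ is bounded, and $\|N\|\sim\sup\rho_*$.

{\rm(ii)} $N$ is compact if and only if $\{\rho_*>t\}$ is a bounded set for every
$t>0$. In this case (\ref{introsn}) holds.

{\rm(iii)} For $0<p<\infty$, we have $N\in\Sp$ if and only if $p>2$ and
$\int_\Omega\rho_*^{\,p-2}dm<\infty$. In this case (\ref{introsp}) holds.
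\end{Theorem}

\begin{proof}
We start with the upper bound. Let $s>0$ and $u\in\mathcal C$. The discs $D(a,s)$
with $a\in s(\mathbb Z+i\mathbb Z)$ cover the plane. If $D(a,s)$ contains a point of
$\Omega$ at which $\rho_*\le s$, then no disc $D(a,r)$ with $r>s$ is light. For such
$a$, Proposition \ref{converse} gives
$$
\int_{D(a,2s)}w^2dm\le\frac{4\pi s^2}\varepsilon\,\E\bigl(\overline{D(a,2s)}\bigr).
$$
These discs have bounded overlap. Summing and using (\ref{mass}), we get
$$
\int_{\{\rho_*\le s\}}|u|^2dm\lesssim s^2\|Tu\|^2 .
$$
Take $s=ct$ with a small absolute constant $c$. Lemma \ref{count} then yields
$n_N(t)\lesssim t^{-2}m\{\rho_*>ct\}$, which implies the upper bound in
(\ref{twosided}) for large $C$.

For the lower bound, let $D$ be a light disc of radius $r$, let $u$ be given by
Proposition \ref{test}, and let $0<h\le r$. Fix a nonzero smooth function $\theta$,
with $0\le\theta\le1$, supported in the open unit square. For a square $Q$ of side
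$h$, let $\theta_Q$ be the copy of $\theta$ rescaled to $Q$. Averaging over all
translates of a grid of mesh $h$, we find a grid for which
$$
\sum_Q\|\theta_Qu\|^2\ge\|\theta\|^2\|u\|^2\ge c_1r^2 ,
$$
with $c_1>0$ absolute. At most $16r^2/h^2$ terms are nonzero, and each is at most
$h^2$. So at least $c_1r^2/(2h^2)$ squares satisfy $\|\theta_Qu\|^2\ge c_1h^2/32$. Since
$|u|\le1$, every square satisfies
$$
\|T(\theta_Qu)\|\le\|Tu\|+\|\partial\theta_Q\|\lesssim1 .
$$
Now take $h=C_1t$ with a large absolute constant $C_1$. We have shown that a light
disc of radius $r>C_1t$ carries $\gtrsim r^2/t^2$ functions $f\in\mathcal C$, with
disjoint supports, such that $t\|Tf\|<\|f\|$.

A compact set $F\subset\{\rho_*>C_1t\}$ is covered by finitely many such discs. By
Vitali's lemma, a disjoint subfamily has total area at least $m(F)/9$. The span of
all the corresponding functions is admissible in (\ref{minmax}), because their
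supports are disjoint. Thus $n_N(t)\gtrsim t^{-2}m(F)$. Taking the supremum over $F$
and enlarging $C$ completes the proof of (\ref{twosided}).

The open set $\{\rho_*>t\}$ has measure zero only if it is empty, so (i) follows.

By (\ref{twosided}), $N$ is compact if and only if all the sets $\{\rho_*>t\}$ have
finite area. By Lemma \ref{capacity}(b), a light disc $D$ satisfies
$m(D\cap\Omega)\ge\frac{15}{16}m(D)$. If $\{\rho_*>t\}$ is unbounded, then there are
either arbitrarily large light discs or infinitely many disjoint light discs of
radius greater than $t$, and so its area is infinite. This gives the compactness
criterion. Since $s_n(N)>t$ if and only if $n_N(t)\ge n$, (\ref{introsn}) follows from
(\ref{twosided}).

Finally,
$$
\|N\|_{\Sp}^p=p\int_0^\infty t^{p-1}n_N(t)\,dt,\qquad
p\int_0^\infty t^{p-1}\Lambda(t)\,dt=\frac p{p-2}\int_\Omega\rho_*^{\,p-2}dm\quad(p>2).
$$
For $p\le2$ the integral involving $\Lambda$ diverges at the origin, since
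$m\{\rho_*>t\}>0$ for small $t$. This proves (iii).
\end{proof}

\noindent{\bf Remark.} Combining Theorems \ref{hankel} and \ref{main}, we see that if
$\rho_*$ is bounded and $p>2$, then the Hankel operator $H$ belongs to $\Sp$ if and
only if $\int_\Omega\rho_*^{\,p-2}dm<\infty$.

\section{Weights on the whole plane}

In this section $\Omega=\C$. A disc of $\mu$-mass at most $1$ is light, so
$\rho\le\rho_*$. Hence (\ref{old}) is necessary for $N\in\Sp$, whatever the weight.
It is also sufficient if $\mu$ does not concentrate on sets of small capacity.

\begin{Theorem}\label{plane}
Suppose there is $M\ge1$ with the following property: whenever $|z|\ge M$ and
$\rho(z)\le1$, we have $\rho(z)>0$, and the closure of $B_z=D(z,M\rho(z))$ carries a
probability measure $\nu\le M\mu$ with $I_{B_z}(\nu)\le M$. Then, for $p>2$, $N\in\Sp$
if and only if (\ref{old}) holds. The hypothesis is satisfied if $\mu$ is doubling,
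and also if $\mu$ is invariant under rotations about the origin.
\end{Theorem}

\begin{proof}
Assume (\ref{old}). Then $\rho$ is finite and $1$-Lipschitz, so it tends to zero at
infinity. The hypothesis therefore applies at every $z$ outside some disc $B_0$.
For such $z$ and $u\in\mathcal C$, Lemma \ref{energy} gives
$$
w_{B_z}^2\lesssim\int w^2d\nu+M\E(\overline{B_z})\lesssim M\E(\overline{B_z}),
\qquad\text{hence}\quad
\int_{B_z}w^2dm\lesssim M^3\rho(z)^2\,\E(\overline{B_z}).
$$
This is an inequality of Fefferman--Phong type (cf.\ \cite{christ,shen}). By the
Besicovitch covering theorem and (\ref{mass}), the integral of $|u|^2$ over
$\{\rho\le s\}\setminus B_0$ is $\lesssim M^3s^2\|Tu\|^2$. Lemma \ref{count} now gives
$$
n_N(t)\lesssim t^{-2}\bigl(m\{\rho>c_Mt\}+m(B_0)\bigr)
$$
for some $c_M>0$. In particular, the integer $n_N(t)$ vanishes for large $t$, and
$\int_0^\infty t^{p-1}n_N(t)\,dt<\infty$.

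To verify the hypothesis, it suffices to find probability measures $\nu\le\mu$ on
$\overline{D(z,2\rho(z))}$ with $\nu(D(y,s))\le C(s/\rho(z))^\gamma$ for all $y$ and
$s$, where $C,\gamma>0$ do not depend on $z$. Let $\nu_0$ be the normalized
restriction of $\mu$ to $\overline{D(z,\rho(z))}$. This disc has mass at least $1$, so
$\nu_0\le\mu$. If $\mu$ is doubling, then $\nu_0$ satisfies the required bound by
\cite[Lemma 2.1]{christ}.

If $\mu$ is rotation invariant, it has no atoms away from the origin, so
$\rho(z)>0$ for $z\ne0$. For $|z|\ge2$ and $\rho(z)\le1$, let $\nu$ be the average of the
rotations of $\nu_0$ through the angles in $[-\rho(z)/|z|,\rho(z)/|z|]$. Then
$\nu\le\mu$, and $\nu$ is supported in $\overline{D(z,2\rho(z))}$. Each point of
$\supp\nu_0$ is spread uniformly over a circular arc of length at least $\rho(z)$, so
$\nu(D(y,s))\lesssim s/\rho(z)$.
\end{proof}

Our last result shows that the reduction modulo $2\pi$ in (\ref{light}) matters
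even for smooth weights.

\begin{Theorem}\label{example}
There is a subharmonic function $\phi\in C^\infty(\C)$ such that $N\in\Sp$ for every
$p>2$, while the canonical solution operator for the weight $2\phi$ is unbounded.
Both weights satisfy (\ref{old}) for every $p>2$.
\end{Theorem}

\begin{proof}
Divide each square $Q$ of the integer grid into closed squares of side $2^{-k}$,
where $k$ is the integer part of $\dist(0,Q)$. Let $Q_i$ be the resulting squares,
$a_i$ their centers and $\ell_i\sim2^{-|a_i|}$ their sides. Choose
$0<\delta_i\le\ell_i/4$ with
$$
\sum_i\frac1{\log(1/\delta_i)}\le\frac13 .
$$
Let $\phi$ be a smooth subharmonic function such that $\mu$ has mass $\pi$ on each disc
$B_i=\overline{D(a_i,\delta_i)}$ and vanishes elsewhere.

Consider first the weight $2\phi$. Since $\sum\delta_i<\infty$, there are arbitrarily
large $r$ for which the circle $|z|=r$ meets no $B_i$. The discs $B_i$ inside it have
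flux $2\pi$ each. By Lemma \ref{capacity}(c), their union has capacity at most
$2re^{-3}<r/4$. So $D(0,r)$ is light, $\rho_*\equiv\infty$, and the operator is
unbounded.

Now let $D$ be a light disc of radius $r$ for $\phi$, with sets $K_j$, and let $u$ be
given by Proposition \ref{test}. If $Q_i\subset D$, then some $K_j$ meets both $B_i$
and $\partial Q_i$. Indeed, otherwise the sets $K_j$ which meet $B_i$ would lie in
$Q_i$ and have mass at most $\pi$, and the second expression in (\ref{light}) would
be at least $\mu(B_i)=\pi>1$. By Lemma \ref{capacity}(b), it follows that
$\capa(K\cap Q_i)\ge\ell_i/16$. If $Q_i\not\subset D$, then $D(a_i,2\ell_i)\setminus D$
contains a segment of length $\ell_i$.

In both cases $w=|u|$ vanishes on a compact subset of $D(a_i,2\ell_i)$ of capacity at
least $\ell_i/16$. Lemma \ref{energy}, applied to the equilibrium measure of this
set, gives
$$
\int_{Q_i}w^2dm\lesssim\ell_i^2\,\E\bigl(\overline{D(a_i,2\ell_i)}\bigr).
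$$
These discs have bounded overlap, so
$r\lesssim\|u\|\lesssim\max\{\ell_i:Q_i\cap D\ne\emptyset\}$. This shows first that
$r\lesssim1$, and then that $r\lesssim2^{-|z|}$ for all $z\in D$. Hence
$\rho(z)\le\rho_*(z)\lesssim2^{-|z|}$, and $N\in\Sp$ for all $p>2$ by Theorem
\ref{main}. Replacing $\phi$ by $2\phi$ does not increase $\rho$, so both weights
satisfy (\ref{old}).
\end{proof}

\end{document}
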